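\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\hor}{\mathfrak{hor}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Hol}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}
\title[Holonomy of Regular Connections]{ON THE HOLONOMY OF REGULAR CONNECTIONS\\ ON QUANTUM PRINCIPAL BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

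\begin{abstract}
A compact matrix quantum group is shown to be the holonomy group of a regular connection, on an oriented bundle over a compact quantum manifold, if and only if its quantum dimensions are integers of a number field. For the $q$-deformation of a compact simple Lie group this means that $q$ is an algebraic unit. For all other $q$ close to $1$, every regular connection on such a bundle reduces to the maximal torus. Over classical manifolds, $SU_q(2)$ is a holonomy group exactly when $q+q^{-1}$ is an integer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines which quantum groups occur as holonomy groups of regular connections over compact quantum manifolds. The answer is arithmetic.

We work in the theory of quantum principal bundles of \cite{D1,D2}; see also \cite{BM1}. In \cite{D3}, {\DJ}ur{\dj}evi\'c showed that a regular connection amounts to its covariant derivative. This is an operator on horizontal forms, which he called a \emph{preconnection}. The calculi on the bundle and on the structure group can be built from such operators. Their existence is assumed in \cite{D3}, and it is left open when they can make full use of a quantum structure group. The same question underlies the attempts to $q$-deform Yang--Mills theory (see \cite{BM2}).

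A locally trivial bundle over a classical manifold comes from the classical part of its structure group \cite{D1}. For the deformation $G_q$ of a simply connected compact simple Lie group, $0<q<1$, this part is the maximal torus. For general bundles no local argument is available. This is so even over a classical manifold, because functions on the base need not be central.

Our bases will be cycles in the sense of Connes \cite{C2}, that is, graded differential algebras with a closed graded trace. We require that their $K$-theory be finitely generated modulo numerical equivalence, and that it detect the fundamental class. A bundle will be called \emph{oriented} if the induced integral on it has a modular operator. This is automatic over classical manifolds and noncommutative tori. A preconnection is \emph{irreducible} if the only parallel functions on the bundle which commute with the forms on the base are the constants. We then say that the structure group is its holonomy group. Nothing is assumed about a metric, or about the calculus on the structure group.

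The results are the following.

\smallskip
(A) \emph{A compact matrix quantum group is a holonomy group on an oriented bundle if and only if all its quantum dimensions are integers of one number field. In particular, $G_q$ is a holonomy group if and only if $q$ is an algebraic unit} (Theorem~\ref{thm:main}).

\smallskip
(B) \emph{There is $q_0<1$, depending only on the Lie group, such that if $q_0<q<1$ and $q$ is not an algebraic unit, then every preconnection on every oriented $G_q$-bundle reduces to the maximal torus} (Theorem~\ref{thm:torus}).

\smallskip
(C) \emph{Over classical closed oriented manifolds the reduction holds for all $q_0<q<1$. The group $SU_q(2)$ is a holonomy group over such a manifold if and only if $q+q^{-1}\in\Z$} (Theorems~\ref{thm:torus} and~\ref{thm:circle}).

\smallskip
Algebraic units are dense in $(0,1)$. So, near the classical limit, non-abelian regular connections exist for a countable dense set of parameters and for no others.

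An algebraic unit first appeared in this subject in the work of \'Ca\'ci\'c \cite{Ca1,Ca2}, as the parameter of the calculus on $U(1)$ for a bundle over a noncommutative torus with real multiplication. For bases of dimension zero, (A) concerns outer actions of tensor categories on tracial C*-algebras. There the action on $K_0$ is a familiar obstruction (see for example \cite{EJ}), and examples are provided by \cite{HP,HH}. In positive dimension the action need not be outer and need not respect any trace on functions. Holonomy and the fundamental class take over these roles. The proof of (B) ends with a theorem of Neshveyev and Yamashita \cite{NY}, and it iterates an operator introduced by them.

Throughout, $G$ is a compact matrix quantum group \cite{W}, with Hopf *-algebra $\A$ and Haar state $h$. Representations are unitary matrices $u=(u_{ij})$ over $\A$. We choose bases in which the Woronowicz matrix of $u$ is diagonal, with entries $c_i>0$, so that
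\begin{equation}\label{wor}
\sum_i c_iu_{ki}^*u_{li}=c_k\delta_{kl},\qquad \dim_q u=\sum_ic_i=\sum_ic_i^{-1}.
\end{equation}
The conjugate representation is $\bar u_{ki}=c_k^{-1/2}u_{ki}^*c_i^{1/2}$. The standard solution of the conjugate equations is
\[
R_u=\sum_i c_i^{1/2}\bar e_i\otimes e_i,\qquad \bar R_u=\sum_i c_i^{-1/2}e_i\otimes\bar e_i .
\]
For general facts on C*-tensor categories and on $G_q$ we refer to \cite{NT}.

Section 2 fixes the framework and attaches a C*-tensor category to a preconnection. In Section 3 its dimensions are shown to be algebraic integers. Section 4 contains the reduction to the torus, and Section 5 the construction of irreducible preconnections. Section 6 comments on the hypotheses. The appendix treats bundles over the circle.

\section{Preconnections and Their Holonomy}

Let $(\Omega,d)$ be a unital graded differential *-algebra, and put $\V=\Omega^0$. Let $\int\colon\Omega^n\to\C$ be a closed graded trace, extended by zero to the other degrees. Let $Z_M$ be the algebra of closed central forms of even degree, and $Z_M^+$ its part of positive degree.

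Put $K=K_0(\V)$ if $n$ is even, and $K=K_1(\V)$ if $n$ is odd. The Chern character of a projective module with a connection $\nabla$ is the trace of $\exp\nabla^2$. The Chern character of an automorphism is the transgression of this form along the segment from $\nabla$ to its conjugate. Modulo exact forms and graded commutators, these forms are closed and depend only on the class in $K$ \cite{C2,K}. Thus we have a pairing
\[
\langle\zeta,\kappa\rangle=\int\zeta\ch(\kappa),\qquad \zeta\in Z_M,\quad\kappa\in K.
\]
Let $K_M$ be the quotient of $K$ by the classes which pair trivially with $Z_M$. Let $\Pi\supseteq\Pi^+$ be the spaces of functionals on $K_M$ given by $Z_M$ and $Z_M^+$.

\begin{defn}\label{def:M}
The triple $M=(\Omega,d,\int)$ is a \emph{compact quantum manifold} if

(i) $\V$ is a *-subalgebra of a C*-algebra, and its closed elements are scalars;

(ii) the bilinear form $\int\alpha\beta$ on $\Omega$ is non-degenerate;

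(iii) the group $K_M$ is finitely generated;

(iv) $\Pi\neq\Pi^+$.
\end{defn}

By (i) and (iv), the space $\Pi/\Pi^+$ is a line. Consider the endomorphisms of $K_M$ whose transposes preserve $\Pi$ and $\Pi^+$. Their eigenvalues on this line form a ring $\mathcal O_M\subset\C$. By (iii), it is an order in a number field.

The de Rham algebra of a closed connected oriented manifold is an example. Here $\Pi$ consists of all functionals, and $\Pi^+$ of those which vanish on the Bott class of a point. Hence $\mathcal O_M=\Z$. Smooth noncommutative tori are examples too, by Elliott's computation of their Chern character \cite{E}.

Let us call $M$ \emph{elliptic} if the following holds for each finitely generated projective left $\V$-module $E$ with a connection $\nabla$. Every linear functional on $\Omega^n\otimes_\V E$ which vanishes on the image of $\nabla$ has the form $\int\circ\,\ell$, where $\ell\colon\Omega\otimes_\V E\to\Omega$ is $\Omega$-linear of degree zero. The above examples are elliptic, by the Hodge decomposition for $\nabla\nabla^*$ in top degree (for tori see \cite{C1}).

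Following \cite{D3}, a $G$-bundle $P$ over $M$ is given by a graded *-algebra $\hor_P$ with a coaction $F\colon\hor_P\to\hor_P\otimes\A$ whose algebra of invariants is $\Omega$. We put $\B=\hor_P^0$. For representations $u,w$, let $\Omega_{w,u}$ be the space of matrices $x$ over $\hor_P$ such that
\[
F(x_{ij})=\sum_{kl}x_{kl}\otimes w_{ki}^*u_{lj}.
\]
Then $\Omega_u=\Omega_{u,u}$ is an algebra, which contains $\Omega$ as scalar matrices. The space of rows $\E_u=\Omega_{1,u}$ is the $\Omega$-bimodule of forms with values in the associated bundle.

Freeness of the action is understood in the positive form of \cite[Appendix B]{D2}. Namely, each $u$ has a \emph{frame}: a matrix $b$ with finitely many rows $b_k\in\E_u^0$, such that $b^*b=1$. The products of the entries of frames for $u$ and $w$ form a frame for $u\otimes w$, and frames pass to direct sums and subrepresentations.

Every $\xi\in\E_u$ equals $\sum_k(\xi b_k^*)b_k$, with $\xi b_k^*\in\Omega$. It follows that $\E_u^0$ is a finitely generated projective left $\V$-module, that $\E_u=\Omega\otimes_\V\E_u^0$, and that multiplication identifies $\E_u\otimes_\Omega\E_w$ with $\E_{u\otimes w}$. It also follows that a left $\Omega$-linear map $L\colon\E_w\to\E_u$ of even degree is right multiplication by a unique matrix in $\Omega_{w,u}$. This matrix is $b^*L(b)$, where $b$ is a frame for $w$.

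By \eqref{wor}, the formula $\tr_u(x)=\sum_ic_ix_{ii}$ defines a bimodule map $\Omega_u\to\Omega$. The map $x\mapsto(c_i^{1/2}x_{ij})$ identifies $\Omega_u$ with $\E_{\bar u\otimes u}$. A frame for $\bar u\otimes u$ therefore gives elements $y_k\in\Omega_u^0$ such that
\begin{equation}\label{basis}
x=\sum_k\tr_u(xy_k^*)\,y_k\qquad(x\in\Omega_u).
\end{equation}

\begin{defn}
Put $\int_P=\int\circ\,(\id\otimes h)F$. The bundle is \emph{oriented} if for each $a\in\B$ there is $\varsigma(a)\in\B$ such that $\int_Pa\varphi=\int_P\varphi\,\varsigma(a)$ for all $\varphi\in\hor_P^n$.
\end{defn}

This holds if $\int_P$ is a twisted graded trace in the sense of \cite{KMT}. We shall see that it always holds when $M$ is elliptic.

A \emph{preconnection} is a hermitian $F$-covariant antiderivation $D$ of $\hor_P$, of degree one, which extends $d$. The covariant derivative of a regular connection is a preconnection, whatever the calculi on $G$ and $P$. Conversely, each preconnection arises in this way \cite[Section 3]{D3}.

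Fix a preconnection $D$. Call an element of $\hor_P$ of even degree \emph{parallel central} if it is killed by $D$ and commutes with $\Omega$. A left linear map $L$ as above is a bimodule map commuting with $D$ if and only if its matrix has parallel central entries.

Let $\Hol(u,w)$ be the space of matrices in $\Omega^0_{w,u}$ with parallel central entries. With the matrix product and adjoint, these spaces form a *-category. The tensor product of bimodule maps makes it a strict tensor category. Explicitly, $1\otimes t$ is the Kronecker product, and
\begin{equation}\label{tens}
(s\otimes1_w)_{ij,i'j'}=\sum_lb_{lj}^*s_{ii'}b_{lj'},
\end{equation}
where $b$ is a frame for $w$. Both formulas respect adjoints. The matrices with scalar entries are the intertwiners, so $\Rep G$ is a tensor subcategory. We adjoin subobjects $X=(u,p)$, where $p\in\Hol(u,u)$ is a projection. The resulting category $\Hol$ is the \emph{holonomy category} of $D$.

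\begin{lem}
The category $\Hol$ is a rigid C*-tensor category with simple unit.
\end{lem}

\begin{proof}
The unit is simple by Definition~\ref{def:M}(i). The map $t\mapsto btb^*$ embeds $\Hol(u,u)$ in a matrix algebra over $\V$, hence in a C*-algebra. Conjugates are inherited from $\Rep G$. It remains to see that the morphism spaces have finite dimension, and by Frobenius reciprocity it suffices to treat $\Hol(1,u)$. If $t_1,\dots,t_r$ are orthonormal in this space, the conjugate equations give
\[
1\le\|(t_a^*\otimes1)\bar R_u\|\,\|(1\otimes t_a^*)R_u\|.
\]
Summing over $a$ and using $\sum t_at_a^*\le1$, we get $r\le\|\bar R_u\|\|R_u\|$.
\end{proof}

We write $\Dim X$ for the intrinsic dimension in $\Hol$, and $\Tr$ for the standard trace, so that $\Tr(1_X)=\Dim X$. For a classical principal bundle, $\Hol$ is the representation category of the closure of the holonomy group. This explains the following terms.

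\begin{defn}
A preconnection is \emph{irreducible} if the parallel central elements of $\B$ are scalars. Equivalently, $\Rep G\to\Hol$ is an equivalence. A preconnection \emph{reduces} to a subgroup $H$ if this functor is isomorphic to the restriction $\Rep G\to\Rep H$ followed by a unitary tensor functor.
\end{defn}

Thus a reduction to a torus splits all the associated bimodules, with their connections, into line bimodules indexed by the weights, compatibly with tensor products.

\section{Integrality of Dimensions}

Let $D$ be a preconnection on a bundle $P$ over a compact quantum manifold $M$. We shall attach a degree to each object of $\Hol$ and compute it in two ways.

For $x\in\Omega_u$ put $\int_ux=\int\tr(bxb^*)$. Since $\int$ is a graded trace,
\begin{equation}\label{cyc}
\int_wxy=(-1)^{\partial x\partial y}\int_uyx\qquad(x\in\Omega_{w,u},\ y\in\Omega_{u,w}).
\end{equation}
The same calculation shows that $\int_u$ does not depend on the frame. Moreover $\int_uDx=0$. Indeed, $x$ is a sum of products $b_k^*\xi$ with $\xi\in\E_u$, and \eqref{cyc} gives $\int_uD(b_k^*\xi)=\int d(\xi b_k^*)=0$.

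\begin{lem}\label{lem:Delta}
\emph{(i)} The bundle is oriented if and only if for each $u$ there is $\Delta_u\in\Omega_u^0$ such that
\begin{equation}\label{Delta}
\int_ux=\int\tr_u(x\Delta_u)\qquad(x\in\Omega_u).
\end{equation}
This is always the case if $M$ is elliptic.

\emph{(ii)} The matrix $\Delta_u$ belongs to $\Hol(u,u)$.
\end{lem}

\begin{proof}
Suppose that $\int_u=\int\circ\,\ell$ for a left $\Omega$-linear map $\ell\colon\Omega_u\to\Omega$ of degree zero. Then \eqref{Delta} holds with $\Delta_u=\sum_ky_k^*\ell(y_k)$, by \eqref{basis}. If $M$ is elliptic, $\ell$ exists because $\int_u\circ D=0$. If $P$ is oriented, we can take
\[
\ell(x)=\sum_{ijk}(\id\otimes h)F\bigl(x_{ij}b_{kj}^*\varsigma(b_{ki})\bigr).
\]

Conversely, assume \eqref{Delta}. Let $u$ be irreducible, $\xi\in\E_u^0$ and $\eta\in\Omega^n_{u,1}$. The orthogonality relations and \eqref{cyc} give
\[
\int_P\xi_i\eta_j=\frac{\delta_{ij}}{c_i\dim_qu}\int\xi\eta
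=\frac{\delta_{ij}}{c_i\dim_qu}\int\tr_u(\eta\xi\Delta_u)=c_i^{-1}\int_P\eta_j(\xi\Delta_u)_i .
\]
The two outer terms vanish if $\eta$ is a column for another irreducible representation. So we can put $\varsigma(\xi_i)=c_i^{-1}(\xi\Delta_u)_i$. This proves (i).

Put $\psi=\int\circ\tr_u$. If $\psi(xy)=0$ for all $x\in\Omega_u$, then $\tr_u(xy)=0$ for all $x$ by Definition~\ref{def:M}(ii), and so $y=0$ by \eqref{basis} applied to $y^*$. Both $\psi$ and $\int_u$ vanish on the image of $D$ and on graded commutators with elements $\alpha\in\Omega$. Hence \eqref{Delta} gives $\psi(x\,D\Delta_u)=0$ and $\psi(x\alpha\Delta_u)=\psi(x\Delta_u\alpha)$ for all $x$. This proves (ii).
\end{proof}

For the rest of this section $P$ is oriented. For $t\in\Hol(u,u)$, the function $\tau(t)=\tr_u(t\Delta_u)$ is closed, hence a scalar. We have
\[
\int_ut\alpha=\tau(t)\int\alpha\qquad(\alpha\in\Omega).
\]
By \eqref{cyc}, $\tau(st)=\tau(ts)$ whenever both products are defined. For $X=(u,p)$ we put $\deg X=\tau(p)$. This number depends only on the isomorphism class of $X$.

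\begin{pro}\label{pro:index}
For each simple object $X$ of $\Hol$,
\[
(\Dim X)^2=\deg X\,\deg\bar X .
\]
\end{pro}

\begin{proof}
Let $b$ be a frame for $w$. For $y\in\Omega_{u\otimes w}$ define $\hat y\in\Omega_u$ by
\[
\hat y_{ii'}=\sum_{ljj'}b_{lj}y_{ij,i'j'}b_{lj'}^*.
\]
By \eqref{tens}, this operation sends $y(\Delta_u\otimes1)$ to $\hat y\Delta_u$. Using the product frame for $u\otimes w$, we find
\[
\int_{u\otimes w}y=\int_u\hat y=\int\tr_u(\hat y\Delta_u)=\int_w(\tr_u\otimes\id)\bigl(y(\Delta_u\otimes1)\bigr).
\]
Take $y=t\alpha$, where $t$ is an endomorphism of $u\otimes w$ in $\Hol$ and $\int\alpha=1$. Then
\[
\tau(t)=\tau\bigl((\tr_u\otimes\id)(t(\Delta_u\otimes1))\bigr).
\]

Now $(\tr_u\otimes\id)(t)=(R_u^*\otimes1)(1\otimes t)(R_u\otimes1)$. The morphism $R_u$ differs from a standard solution in $\Hol$ by an automorphism of $u$. Hence there is $k\in\Hol(u,u)$, independent of $w$ and $t$, such that
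\[
\tau(t)=\tau\bigl((\Tr\otimes\id)(t(k\otimes1))\bigr).
\]
If $X=(u,p)$ is simple, then $pkp=\gamma_Xp$ for a scalar $\gamma_X$. Therefore, for every object $Y$,
\begin{equation}\label{partial}
\tau(t)=\gamma_X\,\tau\bigl((\Tr\otimes\id)(t)\bigr)\qquad(t\in\End(X\otimes Y)).
\end{equation}

For $Y=1$ this gives $\deg X=\gamma_X\Dim X$. For $Y=\bar X$, let $t$ be the projection onto the unit subobject. Then $\tau(t)=1$ and $(\Tr\otimes\id)(t)=(\Dim X)^{-1}1_{\bar X}$. Hence $\Dim X=\gamma_X\deg\bar X$, and the result follows.
\end{proof}

\begin{pro}\label{pro:RR}
For each object $X$ of $\Hol$ we have $\deg X\in\mathcal O_M$.
\end{pro}

\begin{proof}
Let $X=(u,p)$. Tensoring with the bimodule $\E_u^0p$ defines an endomorphism $\kappa\mapsto X\kappa$ of $K$. The operator $D^2$ on $\E_u$ is a bimodule map commuting with $D$ and with $p$. So its matrix $\Theta$ has parallel central entries and commutes with $p$. We claim that, modulo exact forms and graded commutators,
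\begin{equation}\label{RR}
\ch(X\kappa)=\tr\bigl(b\,p\,e^{\Theta}\ch(\kappa)\,b^*\bigr).
\end{equation}

Indeed, the trace of right multiplication by $x\in p\Omega_up$ is $\tr(bxb^*)$. For an idempotent $f\in M_r(\V)$, the connection $\xi\mapsto(D\xi)f$ on $(\E_up)^rf$ has curvature $(\Theta-df\,df)f$. For $g\in GL_r(\V)$ put $\theta=dg\,g^{-1}$. The segment from $D$ to $\xi\mapsto D(\xi g)g^{-1}$ has velocity $\theta$ and curvature $\Theta+(s-s^2)\theta^2$, $0\le s\le1$. In both cases $\Theta$ commutes with all the other terms, so $e^\Theta$ factors out. This gives \eqref{RR}.

Let $\zeta\in Z_M$. Left multiplication by $\zeta$ is a bimodule map commuting with $D$. So its matrix $b^*\zeta b$ has parallel central entries, and
\[
\zeta'=\tr_u\bigl(b^*\zeta b\,p\,e^{\Theta}\Delta_u\bigr)
\]
belongs to $Z_M$. Since $\zeta b=b(b^*\zeta b)$, formulas \eqref{RR} and \eqref{Delta} give
\[
\langle\zeta,X\kappa\rangle=\int_ub^*\zeta b\,p\,e^\Theta\ch(\kappa)=\langle\zeta',\kappa\rangle .
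\]
Thus $X$ acts on $K_M$, and the transpose preserves $\Pi$ and $\Pi^+$. For $\zeta=1$ the constant term of $\zeta'$ is $\deg X$. So $\deg X$ is the eigenvalue on $\Pi/\Pi^+$.
\end{proof}

\begin{thm}\label{thm:int}
Let $D$ be a preconnection on an oriented $G$-bundle over a compact quantum manifold $M$.

\emph{(i)} If $X$ is a simple object of $\Hol$, then $(\Dim X)^2\in\mathcal O_M$. If also $X\cong\bar X$, then $\Dim X\in\mathcal O_M$. In particular, all dimensions in $\Hol$ are algebraic integers.

\emph{(ii)} If $D$ is irreducible, the quantum dimensions of $G$ are integers of one number field.
\end{thm}

\begin{proof}
Part (i) follows from Propositions~\ref{pro:index} and~\ref{pro:RR}. In (ii) we have $\Dim u=\dim_qu$. The numbers $\gamma_u=\deg u/\dim_qu$, for irreducible $u$, are algebraic and non-zero. By \eqref{partial}, $\gamma_v=\gamma_u\gamma_w$ whenever $v\subseteq u\otimes w$. Since $\Rep G$ is finitely generated, these numbers and $\mathcal O_M$ generate a number field. It contains all quantum dimensions.
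\end{proof}

\section{Reduction to the Maximal Torus}

In this section the structure group is $G_q$, where $G$ is a simply connected compact simple Lie group and $0<q<1$. Let $\alpha_i$ and $\varpi_i$, $i\in I$, be the simple roots and the fundamental weights. Short roots have $(\alpha,\alpha)=2$. Let $V_\lambda$ be the irreducible representation with highest weight $\lambda$.

For $S\subseteq I$ let $\Z S$ be the lattice spanned by the $\alpha_i$ with $i\in S$. Let $2\rho_S$ be the sum of the positive roots in it, and put $\rho=\rho_I$. Let $\mathcal L_S$ be the representation category of the corresponding quantized Levi subgroup. Its quantum dimension is
\[
d_S(U)=\sum_\beta\dim U[\beta]\,q^{(2\rho_S,\beta)},
\]
where $U[\beta]$ denotes a weight space. Let $V^S_\lambda\subseteq V_\lambda$ be the irreducible object of $\mathcal L_S$ generated by the highest weight vector.

The dimension $d_S(U)$ is a polynomial in $q+q^{-1}$ with integer coefficients. For $S\neq\emptyset$ and $U=V_\rho^S$, this polynomial is monic and non-constant. Consequently, for $S\ne\emptyset$,
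\begin{equation}\label{unit}
d_S(V^S_\rho)\text{ is an algebraic integer}\iff q\text{ is an algebraic unit.}
\end{equation}

In the next two lemmas, $\Hol$ is any rigid C*-tensor category with simple unit which contains $\Rep G_q$ as a tensor *-subcategory. We use three standard facts. First, non-zero objects have dimension at least $1$, so $\|t\|\le\Tr t$ for positive $t$. Second, a non-zero object of dimension less than $\sqrt2$ is invertible. Third,
\begin{equation}\label{bounds}
\dim V\le\Dim V\le\dim_qV .
\end{equation}
The left inequality holds because $(\Dim V)^{2k}\ge\dim\End_{G_q}(V^{\otimes k})$, which is at least $(\dim V)^{2k}$ divided by a polynomial in $k$.

We assume from now on that
\begin{equation}\label{near}
q^{-(2\rho,\varpi_i)}<\sqrt2\qquad(i\in I).
\end{equation}

\begin{defn}
An \emph{$S$-system} is a family of non-zero projections $p_\lambda\in\Hol(V_\lambda,V_\lambda)$, indexed by the dominant weights, such that for each intertwiner $T\colon V_\nu\to V_\lambda\otimes V_\mu$
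\begin{equation}\label{system}
(p_\lambda\otimes p_\mu)T=\begin{cases}Tp_\nu&\text{if }\lambda+\mu-\nu\in\Z S,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We denote by $X_\lambda$ the range of $p_\lambda$.
\end{defn}

The identity morphisms form an $I$-system. Since $\lambda+\mu-\nu$ is always a sum of simple roots, \eqref{system} extends by induction to any number of factors.

Let $\mathcal C_S\subseteq\mathcal L_S$ be the full subcategory of objects isomorphic to direct sums of the $V_\lambda^S$, with $\lambda$ dominant for $G$. It is closed under tensor products. An $S$-system defines a unitary tensor functor
\[
\Phi\colon\mathcal C_S\to\Hol,\qquad\Phi(V^S_\lambda)=X_\lambda .
\]
To see this, let $W=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_k}$ and $p_W=p_{\lambda_1}\otimes\dots\otimes p_{\lambda_k}$. The subspace $W^S=V^S_{\lambda_1}\otimes\dots\otimes V^S_{\lambda_k}$ is the sum of the weight spaces of $W$ in the class of $\sum\lambda_j$ modulo $\Z S$. Its highest weight vectors for the Levi subgroup are highest weight vectors for $G_q$. So if $W_1$ and $W_2$ have the same class, each morphism $W_1^S\to W_2^S$ is the restriction of an intertwiner $T\colon W_1\to W_2$. By \eqref{system}, $Tp_{W_1}=p_{W_2}T$, and this morphism depends only on the restriction. We take it as the value of $\Phi$. If the classes differ, there are no non-zero morphisms. Products, adjoints and tensor products are clearly preserved.

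If $i\notin S$, then $V^S_{\varpi_i}$ is one-dimensional, so $X_{\varpi_i}^{\otimes k}\cong X_{k\varpi_i}$. Hence
\[
\Dim X_{\varpi_i}\le\lim_k(\dim_qV_{k\varpi_i})^{1/k}=q^{-(2\rho,\varpi_i)}<\sqrt2 .
\]
It follows that $\Phi(\chi)$ is invertible for each one-dimensional $\chi\in\mathcal C_S$.

\begin{lem}\label{lem:descent}
Suppose that all dimensions in $\Hol$ are algebraic integers, and that $q$ is not an algebraic unit. Then there exists an $\emptyset$-system.
\end{lem}

\begin{proof}
Given an $S$-system with $S\neq\emptyset$, we construct an $S'$-system with $S'\subsetneq S$. The tool is a positive operator which compares the traces of $\mathcal L_S$ and $\Hol$. For $S=I$ it is, up to inversion, the operator used in \cite{NY}.

Let $U\in\mathcal C_S$. Choose a one-dimensional $\chi\in\mathcal C_S$ with $\bar U\otimes\chi\in\mathcal C_S$. Call $r\colon\chi\to U\otimes U'$ \emph{admissible} if it equals $(1\otimes v)(\bar R_U\otimes1_\chi)$, where $\bar R_U$ is standard in $\mathcal L_S$ and $v\colon\bar U\otimes\chi\to U'$ is unitary. Put
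\[
Q_U=(\id\otimes\Tr)\,\Phi(rr^*)\in\End\Phi(U).
\]
This does not depend on $\bar R_U$ or $v$. It does not depend on $\chi$ either, because replacing $r$ by $r\otimes1_{\chi'}$ multiplies it by $\Dim\Phi(\chi')=1$. We claim that
\begin{equation}\label{Q}
\Tr Q_U=d_S(U),\qquad\Phi(T)Q_U=Q_W\Phi(T),\qquad Q_{U\otimes W}=Q_U\otimes Q_W,
\end{equation}
for all $U,W\in\mathcal C_S$ and $T\colon U\to W$.

The first identity follows from $r^*r=d_S(U)$. For the second, use the same $\chi$ for $U$ and $W$. Transposition with respect to standard solutions commutes with adjoints. So there is $T'\colon W'\to U'$ with
\[
(T\otimes1)r_U=(1\otimes T')r_W,\qquad(T^*\otimes1)r_W=(1\otimes T'^*)r_U .
\]
Now move $T'$ around the partial trace.

For the third identity, let $r_W\colon\chi_2\to W\otimes W'$ be admissible. Choose an admissible morphism for $U$ of the form $r\colon\chi_1\otimes\chi_2\to U\otimes\chi_2\otimes U'$, with $U'=\bar U\otimes\chi_1\in\mathcal C_S$. Products of standard solutions are standard, so $(1\otimes r_W\otimes1)r$ is admissible for $U\otimes W$. Since $\Phi(\chi_2)$ is invertible, the partial trace of $\Phi(rr^*)$ over $\Phi(U')$ alone is $Q_U\otimes1$. Taking next the partial trace over $\Phi(W')$ gives $Q_U\otimes Q_W$.

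Put $m(U)=\log\|Q_U\|$ and $m(\lambda)=m(V_\lambda^S)$. By \eqref{Q}, the function $m$ turns tensor products into sums and direct sums into maxima.

Let $\nu$ and $\lambda$ be dominant, with $\lambda-\nu$ a sum of simple roots from $S$. Then each weight of $V_\nu^S$ is a weight of $V_\lambda^S$. For a large multiple $\eta$ of $\rho$, the constituents of $V^S_\nu\otimes V^S_\eta$ are the $V^S_{\eta+\beta}$, where $\beta$ is a weight of $V_\nu^S$. They all occur in $V^S_\lambda\otimes V^S_\eta$. Therefore $m(\nu)\le m(\lambda)$. Applying this to the constituents of $V_\lambda^S\otimes V_\mu^S$, we get $m(\lambda+\mu)=m(\lambda)+m(\mu)$. So $m$ extends to a linear function of the weight. It satisfies $m(\alpha_i)\ge0$ for $i\in S$, and $m(\varpi_i)=0$ for $i\notin S$.

Let $S'=\{i\in S: m(\alpha_i)=0\}$. Let $p'_\lambda\le p_\lambda$ be the spectral projection of $Q_{V^S_\lambda}$ for its largest eigenvalue $e^{m(\lambda)}$. Then $p'_\lambda\otimes p'_\mu$ is the spectral projection of $Q_{V_\lambda^S\otimes V_\mu^S}$ for $e^{m(\lambda+\mu)}$. By \eqref{Q}, the $p'_\lambda$ form an $S'$-system.

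It remains to exclude $S'=S$. In that case $m=0$, so $Q_U\le1$ for all $U$, and $d_S(U)\le\Dim\Phi(U)$. Let $r\colon\chi\to U\otimes U'$ and $r'\colon\chi\to U'\otimes U$ be admissible. By the conjugate equations, $(r^*\otimes1)(1\otimes r')$ is a unitary from $U\otimes\chi$ to $\chi\otimes U$. Hence
\[
\Dim\Phi(U)=\Tr\Phi\bigl((rr^*\otimes1)(1\otimes r'r'^*)\bigr)=\Tr\bigl(\Phi(rr^*)(1\otimes Q_{U'})\bigr)\le d_S(U).
\]
So $d_S(U)=\Dim\Phi(U)$ is an algebraic integer for all $U$. This contradicts \eqref{unit}.
\end{proof}

An $\emptyset$-system provides a ``highest weight line'' in each irreducible representation. The next lemma produces the lines for the remaining weights.

\begin{lem}\label{lem:lines}
There is $q_0<1$, depending only on $G$, with the following property. If $q_0<q<1$ and $\Hol$ has an $\emptyset$-system, then $\Dim W=\dim W$ for all $W\in\Rep G_q$.
\end{lem}

\begin{proof}
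We realize the representations on fixed Hilbert spaces, continuously in $q\in(0,1]$. Let $V$ be the adjoint representation and $N=\dim V$. For $\lambda=k\rho$ with $k$ large, $V_\lambda\otimes V$ is a sum of $N$ irreducible representations.

First let $q=1$, and let $\xi\in V_\lambda\otimes V$ be a highest weight vector of norm one. For the normalized positive root vectors, the norms $\|(E_\alpha\otimes1)\xi\|=\|(1\otimes E_\alpha)\xi\|$ are bounded independently of $k$. By the Casimir identity, $2\sum E_\alpha^*E_\alpha$ acts on $V_\lambda[\lambda-\beta]$ as $2(\lambda+\rho,\beta)-(\beta,\beta)$. This tends to infinity with $k$ when $\beta\ne0$, and the $\beta$ which occur in $\xi$ are differences of weights of $V$. So we can fix $k$ such that the component of each $\xi$ in $V_\lambda[\lambda]\otimes V$ has squared norm greater than $1-1/(2N)$. By compactness, the same holds for $q$ close to $1$.

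For an isometric intertwiner $T\colon V_\mu\to V_\lambda\otimes V$ put
\[
g(T)=\Tr\bigl(T^*(p_\lambda\otimes1)Tp_\mu\bigr).
\]
We shall show that, up to $o(1)$, this number does not depend on $\Hol$ or on the system. Here $o(1)$ tends to zero as $q\to1$, uniformly in $\Hol$, in the system and in $T$.

Let $W$ be one of the finitely many representations $V_\lambda$, $V_\mu$. There is a positive automorphism $Q$ of $W$ in $\Hol$ such that $(1\otimes Q^{1/2})R_W$ and $(Q^{-1/2}\otimes1)\bar R_W$ form a standard solution in $\Hol$. Then $\Tr Q^{\pm1}=\dim_qW$, and \eqref{bounds} gives
\[
\|Q+Q^{-1}-2\|\le\Tr(Q+Q^{-1}-2)\le2(\dim_qW-\dim W)=o(1).
\]
So $R_W$ and $\bar R_W$ compute the trace of $\Hol$ up to $o(1)$. All $X_\nu$ are invertible. Therefore the morphisms
\[
a_\nu=(p_\nu\otimes1)\bar R_\nu,\qquad a'_\nu=(1\otimes p_\nu)R_\nu\qquad(\nu=\lambda,\mu)
\]
have norm $1+o(1)$.

Let $\sigma$ be the braiding of $V_\lambda\otimes V_\lambda$, normalized to be $1$ on $V_{2\lambda}$. By \eqref{system}, $\sigma(p_\lambda\otimes p_\lambda)=p_\lambda\otimes p_\lambda$. The intertwiner
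\[
\sigma^\circ=(1\otimes1\otimes\bar R_\lambda^*)(1\otimes\sigma\otimes1)(R_\lambda\otimes1\otimes1)\colon V_\lambda\otimes\bar V_\lambda\to\bar V_\lambda\otimes V_\lambda
\]
tends to the flip as $q\to1$. So it and its inverse have norm $1+o(1)$. Furthermore,
\[
a_\lambda'^*\sigma^\circ a_\lambda=\Tr\bigl((p_\lambda\otimes1)\sigma(1\otimes p_\lambda)\bigr)+o(1)=1+o(1).
\]
Morphisms from the unit object form a Hilbert space, so
\begin{equation}\label{swap}
a_\lambda=(\sigma^\circ)^{-1}a'_\lambda+o(1).
\end{equation}

Since $p_\lambda=(1\otimes R_\lambda^*)(a_\lambda\otimes1)$, we have
\[
g(T)+o(1)=\bar R_\mu^*\bigl(T^*(p_\lambda\otimes1)T\otimes1\bigr)a_\mu=J(a_\lambda\otimes a_\mu),
\]
where
\[
J=\bar R_\mu^*(T^*\otimes1)(1\otimes R_\lambda^*\otimes1\otimes1)(1\otimes1\otimes T\otimes1).
\]
By Frobenius reciprocity in $\Rep G_q$,
\[
J\bigl((\sigma^\circ)^{-1}\otimes1\otimes1\bigr)=(R_\lambda^*\otimes\bar R_\mu^*)(1\otimes A\otimes1)
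\]
for an intertwiner $A$ of $V_\lambda\otimes V_\mu$. Both $J$ and $A$ stay bounded as $q\to1$. Let $s$ be the scalar by which $A$ acts on $V_{\lambda+\mu}$. It depends only on $q$ and $T$. By \eqref{system}, $A(p_\lambda\otimes p_\mu)=s\,p_\lambda\otimes p_\mu$. So \eqref{swap} gives
\[
g(T)=s\|a'_\lambda\|^2\|a_\mu\|^2+o(1)=s+o(1).
\]

This calculation applies also to the category of Hilbert spaces, where the projections onto the highest weight lines form an $\emptyset$-system. There $g(T)>1-1/(2N)$, by the choice of $k$. Hence there is $q_0$ such that, for $q_0<q<1$, we have $g(T)>1-1/N$ in every $\Hol$. We also arrange that \eqref{near} holds and that $\dim_qV<N+1$.

Let $T_j\colon V_{\mu_j}\to V_\lambda\otimes V$, $1\le j\le N$, be isometric intertwiners with orthogonal ranges. The projection $e=\sum T_jp_{\mu_j}T_j^*$ has trace $N$, and
\[
\|e(1-p_\lambda\otimes1)e\|\le\sum_j\bigl(1-g(T_j)\bigr)<1 .
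\]
So $e$ is equivalent to a subprojection of $p_\lambda\otimes1$. The complementary subprojection has trace $\Dim V-N<1$, and therefore vanishes. Thus $\Dim V=\dim V$.

By \eqref{bounds}, the same equality holds for all constituents of the tensor powers of $V$. These include the constituents of $W\otimes\bar W$ for each irreducible $W$. Hence $(\Dim W)^2=(\dim W)^2$.
\end{proof}

\begin{thm}\label{thm:torus}
There is $q_0<1$, depending only on $G$, such that the following holds for $q_0<q<1$. Let $D$ be a preconnection on an oriented $G_q$-bundle over a compact quantum manifold $M$. If $q$ is not an algebraic unit, or if $\mathcal O_M=\Z$, then $D$ reduces to the maximal torus.

In particular, this holds for every preconnection on every $G_q$-bundle over a classical closed connected oriented manifold.
\end{thm}

\begin{proof}
If $q$ is not a unit, Theorem~\ref{thm:int} and Lemmas~\ref{lem:descent} and~\ref{lem:lines} show that $\Dim=\dim$ on $\Rep G_q$.

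If $\mathcal O_M=\Z$, then all dimensions in $\Hol$ are sums of square roots of positive integers. A bounded interval contains only finitely many such sums. So \eqref{bounds} forces $\Dim V=\dim V$ for the adjoint representation, once $q$ is close enough to $1$. As above, the equality then holds for all representations.

We now use the following theorem \cite[Theorem 3.1]{NY}. For a coamenable compact matrix quantum group, every unitary tensor functor on its representation category which defines the classical dimension function factors through restriction to the maximal subgroup of Kac type. The group $G_q$ is coamenable, and this subgroup is the maximal torus \cite{T}.

The last assertion follows because classical manifolds are elliptic.
\end{proof}

\section{Constructions of Irreducible Preconnections}

\begin{thm}\label{thm:main}
For a compact matrix quantum group $G$ the following conditions are equivalent.

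\emph{(i)} Some oriented $G$-bundle over a compact quantum manifold has an irreducible preconnection.

\emph{(ii)} The quantum dimensions of $G$ are integers of one number field.

For $G_q$ they hold if and only if $q$ is an algebraic unit.
\end{thm}

Theorem~\ref{thm:int} shows that (i) implies (ii), and the last assertion follows from \eqref{unit} and the remark before it. We now assume (ii) and construct a bundle. The ingredients are the action on a free Araki--Woods algebra \cite{S,V} and a free product in the manner of \cite{U}.

Let $u$ be a fundamental representation, and fix an integer $k>\dim_qu$. Let $H=(u\oplus\bar u)^{\oplus k}$, with basis $e_i^l,\bar e_i^l$. On the full Fock space of $H$, with creation operators $\ell(\cdot)$, put
\[
s_{li}=\ell(e_i^l)+c_i^{-1/2}\ell(\bar e_i^l)^*.
\]
Let $\Gamma$ be the unital C*-algebra generated by these operators. The vacuum state $\phi$ is faithful on $\Gamma$, and its moments are sums over non-crossing pairings \cite{S}.

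The representation of $G$ on the Fock space implements a $\phi$-preserving coaction with $F(s_{li})=\sum_js_{lj}\otimes u_{ji}$. Let $\B_1\subseteq\Gamma$ be the algebraic sum of the spectral subspaces. The Woronowicz character defines an automorphism $\varsigma$ of $\B_1$, given on each row $\xi$ of type $w$ by $\varsigma(\xi_i)=c_i^{-1}\xi_i$, with the numbers $c_i$ of $w$. It fixes the invariants. We have
\begin{equation}\label{KMS}
\phi(aa')=\phi\bigl(a'\varsigma(a)\bigr).
\end{equation}
For polynomials this follows from $\phi(s_{li}s_{li}^*)=c_i^{-1}\phi(s_{li}^*s_{li})$, by rotating the pairings. It extends to each spectral subspace by continuity.

\begin{lem}\label{lem:seed}
Every representation has a frame in $\B_1$. The group $\phi(K_0(\Gamma^G))$ is generated by the quantum dimensions of $G$.
\end{lem}

\begin{proof}
Write the matrix $s=(s_{li})$ as $L+L'$, separating creation and annihilation operators. Then $L^*L=k$ and $L'L'^*=\dim_qu$. So $s^*s$ is invertible, and $s(s^*s)^{-1/2}$ is a frame for $u$. The matrix $(c_i^{1/2}s_{li}^*)$ gives a frame for $\bar u$ in the same way. This proves the first assertion.

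The invariant polynomials form the graded algebra $\bigoplus_j\Hom_G(1,H^{\otimes j})$. The two-point function of $\phi$ is the standard symmetric self-duality of $H$. So $\phi$ restricts to the Voiculescu trace of the planar algebra of $H$. Since $\phi$ is faithful, $\Gamma^G$ is the Guionnet--Jones--Shlyakhtenko C*-algebra of this planar algebra. By \cite[Theorem B]{HP}, its group $K_0$ is freely generated by classes indexed by the irreducible representations. The traces of these classes are the quantum dimensions.
\end{proof}

Put $\B_0=\B_1[z,z^{-1}]$, with $z$ a central unitary, and extend $\phi$ by taking the constant term. Let $x,y$ be a standard free semicircular pair. Form the algebraic free product
\[
\B=\B_0*\C\langle x,y\rangle ,
\]
with the free product state $\phi$. Let $F$ and $\varsigma$ fix $z$, $x$ and $y$. Let $\delta_0$ be the hermitian covariant derivation which vanishes on $\B_1$ and satisfies
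\[
\delta_0(z)=iz,\qquad\delta_0(x)=y,\qquad\delta_0(y)=-x .
\]

On each of the two factors, $\phi$ is faithful, is $F$-invariant, satisfies \eqref{KMS}, and vanishes on the image of $\delta_0$. These four properties pass to $\B$. Indeed, $\ker\phi$ is spanned by the alternating words in centred elements, and the value of $\phi$ on a product of two such words is either zero or the product of its values on the pairs of matching letters. Moreover, $\B$ embeds in the reduced free product C*-algebra.

Let $dt$ be a central hermitian invariant element of degree one, with square zero. Define
\[
\hor_P=\B\oplus\B\,dt,\qquad Da=\bigl(\delta_0(a)+i[x,a]\bigr)dt,\qquad\int_Pa\,dt=\phi(a).
\]
Let $M=(\Omega,d,\int)$ be obtained by restricting to the invariants.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By \eqref{KMS}, $\int$ is a graded trace on $\Omega$. It is closed and non-degenerate. The operator $D$ is a preconnection, and \eqref{KMS} shows that $P$ is oriented.

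We claim that $Da=0$ only for scalar $a\in\B$. Grade $\B$ by the total degree in $x,y$, and write $a=a_j+a_{j-1}+\cdots$ with $a_j\ne0$. The top component of $Da=0$ is $[x,a_j]=0$. The centralizer of $x$ is $\C[x]$, since $\B/\C[x]$ is a free $\C[x]$-bimodule. So $a_j=cx^j$ with $c\neq0$. The next component is
\[
c\,\delta_0(x^j)+i[x,a_{j-1}]=0 .
\]
Apply the homomorphism $\B\to\B_0$ which sends $x$ and $y$ to $1$. It gives $cj=0$, so $j=0$. This proves the claim. Hence $D$ is irreducible, and Definition~\ref{def:M}(i) holds.

Here $n=1$ and $Z_M=\C$. So $K_M$ is the group of periods $\int\tr(g^{-1}dg)$, where $g$ is an invertible matrix over $\V$. Rescaling $x,y$ by a parameter $r$ gives a polynomial path $g_r$ of invertible matrices over $\V$. The period is constant along it, since its derivative is $\int d\tr(g_r^{-1}\dot g_r)=0$. So we may assume that $g$ has entries in $\Gamma^G[z,z^{-1}]$.

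The inner part of $d$ contributes nothing, by the trace property. With $z=e^{it}$, the period is
\[
\frac1{2\pi}\int_0^{2\pi}\phi\bigl(\tr g(t)^{-1}g'(t)\bigr)\,dt .
\]
By Bott periodicity, it lies in $i\,\phi(K_0(\Gamma^G))$. This group is finitely generated, by Lemma~\ref{lem:seed} and assumption (ii). Finally, the period of $z$ is $i$, so $\Pi\neq0=\Pi^+$. Thus $M$ is a compact quantum manifold.
\end{proof}

\section{Concluding Remarks}

The construction of Section 5 works for every compact matrix quantum group. The arithmetic assumption enters only when finite generation of $K_M$ is checked. So this finiteness condition cannot be omitted from Theorems~\ref{thm:int} and~\ref{thm:torus}.

The restriction $q>q_0$ in Theorem~\ref{thm:torus} cannot be omitted either. For $q+q^{-1}\ge4$, the group $SU_q(2)$ has a unitary fibre functor which gives the fundamental representation dimension four \cite{BRV}. This is a bundle over a point which does not reduce to the torus.

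For the noncommutative two-torus with irrational parameter $\theta$, the space $\Pi^+$ is spanned by the trace. So $\mathcal O_M$ is the multiplier ring of $\Z+\Z\theta$. It equals $\Z$ unless $\theta$ is quadratic, which is the case studied in \cite{Ca1,Ca2}. For all other irrational $\theta$, Theorem~\ref{thm:torus} applies to every bundle and every $q_0<q<1$.

The bases built in Section 5 are one-dimensional, so the connections there are flat. We do not claim that these bases are elliptic. Which algebraic units occur over elliptic bases is not decided here. The appendix settles this for $SU_q(2)$ over classical manifolds.

\appendix
\section{Bundles Over the Circle}

\begin{thm}\label{thm:circle}
Let $0<q<1$. There is an $SU_q(2)$-bundle with an irreducible preconnection over a classical closed connected oriented manifold if and only if $q+q^{-1}$ is an integer. The manifold can then be taken to be the circle.
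\end{thm}

\begin{proof}
The fundamental representation $u$ is self-conjugate. So necessity follows from Lemma~\ref{lem:Delta} and Theorem~\ref{thm:int}(i), since $\mathcal O_M=\Z$.

Let $q+q^{-1}=N$. We start with a bundle over two points. Let $p_\pm$ be the minimal projections of $\C^2$. Let $E$ be the Hilbert $\C^2$-bimodule whose non-zero parts are $p_+Ep_-=\C^N$ and $p_-Ep_+=\overline{\C^N}$. The vector
\[
R=\sum_{k=1}^N(e_k\otimes\bar e_k-\bar e_k\otimes e_k)
\]
satisfies $R^*R=N$ and $(R^*\otimes1)(1\otimes R)=-1$. These are the defining relations of $\Rep SU_q(2)$. By Tannaka--Krein duality \cite{DY}, the pair $(E,R)$ gives a *-algebra $\B_0$ with a coaction, whose algebra of invariants is $\C^2$ and for which $\E_{u^{\otimes j}}=E^{\otimes j}$. The rows $b_k=e_k+\bar e_k$ form a frame for $u$.

Automorphisms and gradings of $E$ which preserve $R$ extend to $\B_0$ and are compatible with the coaction. We use the automorphism
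\[
\iota(p_\pm)=p_\mp,\qquad\iota(e_k)=\bar e_k,\qquad\iota(\bar e_k)=-e_k .
\]
Further, each orthonormal basis $(f_k)$ of $\C^N$ defines a grading by the free group $\mathbb F_N$. The degree of $f_k$ is the $k$-th generator, and the degree of $\bar f_k$ is its inverse.

Choose finitely many orthonormal bases whose diagonal tori generate a dense subgroup of $U(N)$. Assign to them disjoint closed intervals $I_s\subset(0,\frac12)$. On each $I_s$ choose a faithful action of $\mathbb F_N$ by diffeomorphisms with support in the interior \cite{Gr}.

Let $\hor_P$ be the space of forms $\varphi\in\Omega(\mathbb R)\otimes\B_0$ with $\varphi(t+1)=\iota\varphi(t)$. Over $I_s$ define the product and the involution by
\[
(\alpha\otimes a)(\beta\otimes a')=\alpha\,(g\cdot\beta)\otimes aa',\qquad(\alpha\otimes a)^*=(g^{-1}\cdot\bar\alpha)\otimes a^*,
\]
where $a$ has degree $g$ in the $s$-th grading. Over the rest of $[0,1]$ use the ordinary tensor product. The two rules agree near the ends of the intervals.

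The invariants form the de Rham algebra of $\mathbb R/2\Z$. The operator $D=d\otimes\id$ is a preconnection, because diffeomorphisms commute with $d$. Let $\epsilon$ be a smooth function of modulus one on $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $-1$ near $1$. Then $(\epsilon p_++p_-)b$ satisfies the periodicity condition and is a frame for $u$. So we have a bundle.

A parallel central function is a constant $a\in\B_0$ with $\iota(a)=a$. It commutes with $p_\pm$. It has trivial degree in each grading, since the actions of $\mathbb F_N$ are faithful. The component of $p_+a$ of spin $j/2$ therefore comes from vectors of $p_+E^{\otimes j}p_+$ which have trivial degree in each grading and lie in the range of the Jones--Wenzl projection.

The space $p_+E^{\otimes j}p_+$ is zero for odd $j$. For even $j$ it is $(\C^N\otimes\overline{\C^N})^{\otimes j/2}$, and our vectors are invariant under $U(N)$ and under the dual of $\mathbb F_N$. These two subgroups topologically generate the free unitary group $U_N^+$ \cite{Ch}, whose invariants are spanned by the non-crossing pairings \cite{Ba}. For $j>0$, such pairings are killed by the Jones--Wenzl projection. Hence $p_+a\in\C p_+$. Since $\iota(a)=a$, the element $a$ is a scalar.
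\end{proof}

\end{document}
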